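\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Optimal Broadband Conversion of Axion With Graded Cylindrical Superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all signal spectra that dark matter axions can produce in a linear passive detector under a given static magnetic field.
They are characterized by a family of inequalities which is both necessary and sufficient. The known sum rule is one end of the family.
For a shielded cylinder of radius $R$ and volume $V$, we find the largest power obtainable at all axion masses above $m_1$ without tuning.
It equals that of a mirror of area $\frac{\pi}{2}m_1V\min\{1,3m_1^2R^2/8\}$.
An explicit local absorber attains this value for $m_1R\le2/\sqrt3$ and at least $66\%$ of it for every $R$.
For $m_1R\gg1$, a superconducting cylinder whose penetration depth grows as the square of the distance from the axis radiates the optimal power into free space.
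Its flux is asymptotically independent of the QCD axion mass and is $\pi m_1R/4$ times that of a solid superconducting cylinder.
\end{abstract}

\maketitle

The Peccei-Quinn solution of the strong CP problem predicts a light pseudoscalar, the axion \cite{axion}.
Its coherent oscillation may account for the dark matter \cite{dm}.
The mass $m_a$ is unknown, while for the QCD axion the ratio $g/m_a$ of the photon coupling to the mass is fixed up to a model dependent factor.
A detector which responds to many masses at once is therefore desirable.

\vspace{0.1cm}
Haloscopes convert the axion into photons in a magnetic field.
Resonant cavities \cite{sikivie} and plasma haloscopes \cite{plasma} must be tuned.
Dielectric stacks \cite{madmax,stack} exchange power for bandwidth.
A mirror \cite{dish} needs no tuning, but its power grows only with its area.

\vspace{0.1cm}
Iwazaki \cite{iwazaki} proposed a superconducting cylinder as an untuned source, with a mass independent flux of about $4\times10^{-18}$W for a sample of radius $1$cm and length $10$cm.
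Kishimoto and Nakayama, and Iwazaki himself, later showed that the boundary conditions remove the enhancement, so that the surface emits as a mirror does \cite{correction}.
This leaves the question of how much a cylinder with internal structure can give.
The best general answer known to us is the sum rule of Lasenby \cite{lasenby} and Chaudhuri \cite{chaudhuri}, which bounds the mass integral of the power by the magnetic energy.
They also describe receivers which approach or saturate that integral.
For a detector of size $L\ll1/m_a$ there is a further suppression, known as a scaling law $(m_aL)^2$ \cite{lasenby,irwin}.
These results do not decide whether a given spectrum can be produced.

\vspace{0.1cm}
In this paper we decide it, under the passivity assumption of Ref.~\cite{chaudhuri}.
We then obtain the optimal untuned power in closed form for a cylinder of any size, and construct an absorber and a superconducting radiator for it.
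The flux estimated in Ref.~\cite{iwazaki} is not recovered. We shall see that no passive body of that size can emit it over a wide band.

\vspace{0.1cm}
First we define the spectrum of a detector.
We use Heaviside-Lorentz units with $\hbar=c=1$.
The axion field $a=a_0\cos m_at$ is uniform over the apparatus, and its energy density is $\rho_a=m_a^2a_0^2/2$.
The static field $\vec B$ has finite energy.
To first order in $g$, the induced vector potential in the temporal gauge obeys
\begin{equation}
\label{maxwell}
\partial_t^2\vec A+K\vec A=\vec J+j(t)\vec B,\qquad K\vec A\equiv\vec\partial\times(\vec\partial\times\vec A),\qquad j\equiv g\,\partial_ta,
\end{equation}
with $\vec E=-\partial_t\vec A$. Here $\vec J$ includes every current in matter.
The domain is either all space or the interior of a perfectly conducting shield, and $\langle\ ,\ \rangle$ and $\|\ \|$ denote its $L^2$ product and norm.
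A passive detector is a linear, causal, time invariant system in which the work done on matter is never negative,
\begin{equation}
\label{passive}
\int_{-\infty}^{t}\langle\vec J,\vec E\rangle\,dt'\ge0\quad\mbox{for all }t.
\end{equation}
This is eq(3.10) of Ref.~\cite{chaudhuri}.
It covers dielectrics, metals, superconductors, plasmas, circuits and the load of a readout.
From eq(\ref{maxwell}) we have the energy balance
\begin{equation}
\label{energy}
\int_{-\infty}^tj\,\langle\vec B,\partial_t\vec A\rangle\,dt'=\tfrac12\|\partial_t\vec A\|^2+\tfrac12\|\vec\partial\times\vec A\|^2+\int_{-\infty}^t\langle\vec J,\vec E\rangle\,dt' .
\end{equation}

Let $e^{st}\vec A_s$ be the response to $j=e^{st}$, and put $G(s)=\langle\vec B,\vec A_s\rangle$.
Since eq(\ref{energy}) is nonnegative, $sG(s)$ is a positive-real function: it is analytic with nonnegative real part for ${\rm Re}\,s>0$, and real for real $s$.
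The standard representation of such functions \cite{zemanian} gives
\begin{equation}
\label{rep}
G(s)=G_\infty+\int\frac{d\mu(\omega)}{\omega^2+s^2},
\end{equation}
with $G_\infty\ge0$ and a positive measure $\mu$ on $[0,\infty)$. We call $\mu$ the spectrum.
The mean power taken from the axion, whether radiated or absorbed, is $g^2\rho_a{\rm Re}[sG]$ at $s=-im_a$, that is,
\begin{equation}
\label{power}
S=\frac{\pi}{2}g^2\rho_a\frac{d\mu}{d\omega}\Big|_{\omega=m_a}\equiv\frac{g^2\rho_aB^2}{m_a^2}\,\Sigma(m_a).
\end{equation}
Here $B$ is a reference field strength, and $\Sigma$ is the area of the mirror which would emit the same power \cite{dish}.
For the QCD axion, a mass independent power means a constant $\Sigma$.

Without matter, $G$ becomes
\begin{equation}
G_0(s)=\langle\vec B,(K+s^2)^{-1}\vec B\rangle=\int\frac{d\mu_0(\omega)}{\omega^2+s^2},
\end{equation}
which depends only on the magnet and the shield.
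The zero modes of $K$ are gradients orthogonal to $\vec B$, so $\mu_0$ has no weight at $\omega=0$.

\vspace{0.1cm}
Our first result is the following.
{\it A positive measure $\mu$ is the spectrum of a passive detector if and only if}
\begin{equation}
\label{main}
\int\frac{d\mu(\omega)}{\omega^2+s^2}\le G_0(s)\quad\mbox{\it for every }s>0 .
\end{equation}

To see the necessity, insert $j=e^{st}$ with real $s$ in eq(\ref{energy}) and use eq(\ref{passive}). This gives
$G(s)\ge\langle\vec A_s,(K+s^2)\vec A_s\rangle$.
The Cauchy-Schwarz inequality then yields
\begin{equation}
G(s)^2=\langle\vec B,\vec A_s\rangle^2\le G_0(s)\,\langle\vec A_s,(K+s^2)\vec A_s\rangle\le G_0(s)\,G(s).
\end{equation}
Hence $G\le G_0$. Since $G_0\le\|\vec B\|^2/s^2$, we have $G_\infty=0$, and eq(\ref{main}) follows.

\vspace{0.1cm}
For the sufficiency we use a theorem of Ameur \cite{ameur}.
Call a compatible pair of Hilbert spaces $(H_0,H_1)$ regular if $H_0\cap H_1$ is dense in both, and define
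${\cal K}(\tau,f)=\inf_{f=f_0+f_1}\big(\|f_0\|_0^2+\tau\|f_1\|_1^2\big)$.
Suppose that $f$ and $f'$ belong to two regular pairs and that ${\cal K}(\tau,f')\le{\cal K}(\tau,f)$ for all $\tau>0$.
The theorem states that there is a linear map $U$ with $Uf=f'$ which has norm at most one both from $H_0$ to $H_0'$ and from $H_1$ to $H_1'$.

Let $\mu$ obey eq(\ref{main}). The limits $s\to\infty$ and $s\to0$ show that it is finite and has no weight at $\omega=0$.
For the regular pair $\big(L^2(\mu),L^2(\omega^{-2}\mu)\big)$, pointwise minimization gives
\begin{equation}
{\cal K}(\tau,1)=\tau\int\frac{d\mu(\omega)}{\omega^2+\tau},
\end{equation}
and similarly for $\mu_0$.
Thus eq(\ref{main}) is exactly the hypothesis of the theorem for $f=f'=1$.
We obtain $U:L^2(\mu_0)\to L^2(\mu)$ with $U1=1$, which is also a contraction for the weight $\omega^{-2}$.
We may replace $U$ by its real part.
Its adjoint $T:L^2(\mu)\to L^2(\mu_0)$ is a contraction, and by duality it is a contraction for the weight $\omega^2$ as well.
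The spectral theorem identifies $L^2(\mu_0)$ with the space of vector fields generated from $\vec B$ by functions of $K$, with $1$ corresponding to $\vec B$ and $\omega^2$ to $K$.
So $T$ assigns a vector potential to each $q\in L^2(\mu)$, and
\begin{equation}
\label{T}
\|Tq\|\le\|q\|_\mu,\qquad\|\vec\partial\times Tq\|\le\|\omega q\|_\mu,\qquad\langle\vec B,Tq\rangle=\int q\,d\mu .
\end{equation}

Now consider matter with internal coordinates $q(\omega,t)$.
It imposes the constraint $\vec A=Tq$, in the way that an ideal conductor imposes $\vec A=0$, and its Lagrangian is
\begin{equation}
\label{matter}
L_{\rm matter}=\tfrac12\big(\|\partial_tq\|_\mu^2-\|T\partial_tq\|^2\big)-\tfrac12\big(\|\omega q\|_\mu^2-\|\vec\partial\times Tq\|^2\big).
\end{equation}
This is a network of capacitors, inductors and ideal transformers, and $\vec J$ is the force of the constraint.
Adding the Maxwell Lagrangian and the coupling $j\langle\vec B,\vec A\rangle$, we get
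\begin{equation}
L=\int\Big(\tfrac12(\partial_tq)^2-\tfrac12\omega^2q^2+jq\Big)d\mu .
\end{equation}
Therefore $\partial_t^2q+\omega^2q=j$, and $G(s)=\int d\mu/(\omega^2+s^2)$.
The left side of eq(\ref{energy}) now equals $\frac12\|\partial_tq\|_\mu^2+\frac12\|\omega q\|_\mu^2$.
So the work done on matter is half the sum of the two brackets in eq(\ref{matter}), which are nonnegative by eq(\ref{T}).
The detector is passive and has the spectrum $\mu$. This completes the proof.

\vspace{0.1cm}
The two ends of the family (\ref{main}) are
\begin{equation}
\label{ends}
\int d\mu\le\|\vec B\|^2\quad(s\to\infty),\qquad\int\frac{d\mu}{\omega^2}\le\langle\vec B,K^{-1}\vec B\rangle\quad(s\to0).
\end{equation}
The first is the sum rule of Refs.~\cite{lasenby,chaudhuri}.
The second fixes the coefficient of the suppression $(m_aL)^2$.
For an unshielded magnet, its right side is the integral of the square of the magnet's own vector potential in the Coulomb gauge.
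Because eq(\ref{main}) is sufficient, no further restriction on the spectrum can follow from linearity and passivity.
In particular, let $\nu$ be any desired shape of the spectrum, on any band.
The largest $\kappa$ for which some detector has $\mu\ge\kappa\nu$ is
\begin{equation}
\label{kappa}
\kappa=\inf_{s>0}\frac{G_0(s)}{\Gamma(s)},\qquad\Gamma(s)\equiv\int\frac{d\nu(\omega)}{\omega^2+s^2}.
\end{equation}
Tuning cannot improve the time averaged power beyond this, since an average of spectra also obeys eq(\ref{main}).

\vspace{0.1cm}
Now we apply the result to a cylinder of radius $R$, length $l$ and volume $V=\pi R^2l$, with a conducting wall and a uniform field $B$ along its axis $z$.
We ask for the largest $\Sigma_{\max}$ such that $\Sigma(m_a)\ge\Sigma_{\max}$ for all $m_a>m_1$.
{\it Our second result is}
\begin{equation}
\label{opt}
\Sigma_{\max}=\frac{\pi}{2}\,m_1V\,\min\Big\{1,\ \frac38\,m_1^2R^2\Big\}.
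\end{equation}

The shape in question is $d\nu=m_1d\omega/\omega^2$ on $\omega>m_1$, which has unit weight.
By eq(\ref{power}), $\Sigma_{\max}=\pi m_1\kappa/2B^2$.
In the empty cylinder $A_z=(B/s^2)\big(1-I_0(sr)/I_0(sR)\big)$, with the modified Bessel functions $I_n$.
Thus, with $x=sR$ and $y=s/m_1$,
\begin{equation}
\label{cyl}
G_0=\frac{B^2V}{s^2}\Big(1-\frac{2I_1(x)}{xI_0(x)}\Big),\qquad\Gamma=\frac{h(y)}{s^2},\qquad h(y)\equiv1-\frac{\arctan y}{y}=\int_0^1\frac{y^2v^2\,dv}{1+y^2v^2}.
\end{equation}
The ratio $G_0/(B^2V\Gamma)$ tends to $1$ as $s\to\infty$ and to $3m_1^2R^2/8$ as $s\to0$.
It remains to show that it never falls below the smaller of these. We use
\begin{equation}
\label{chain}
\frac{2I_1(x)}{xI_0(x)}\le\frac{2}{\sqrt{x^2+4}}=\frac{1}{\sqrt{1+2y_*^2/3}}\le\frac{\arctan y_*}{y_*},\qquad y_*\equiv\sqrt{3/8}\;x .
\end{equation}
The first inequality is a bound of Amos's type \cite{amos}.
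The function $b=I_1/I_0$ obeys $b'=1-b/x-b^2$, while $w=x/\sqrt{x^2+4}$ obeys
\begin{equation}
w'-\Big(1-\frac wx-w^2\Big)=\frac{(\sqrt{x^2+4}-2)^2}{(x^2+4)^{3/2}}\ge0 .
\end{equation}
So $D=x(w-b)$ satisfies $D'+(w+b)D\ge0$ with $D(0)=0$, which implies $D\ge0$.
The second inequality follows by integrating $(1+2v^2/3)^{-3/2}\le(1+v^2)^{-1}$ from $0$ to $y_*$.
By eq(\ref{chain}) the ratio is at least $h(y_*)/h(y)$.
Since $h(y)$ increases and $h(y)/y^2$ decreases, this is at least $\min\{1,y_*^2/y^2\}=\min\{1,3m_1^2R^2/8\}$.
We have proved eq(\ref{opt}).

The earlier sum rule gives only the first entry of the minimum. It is therefore attainable for this spectrum precisely when $m_1R\ge\sqrt{8/3}$.
For $R=1$cm and $m_1/2\pi=1$GHz, the true optimum is $61$ times smaller.

\vspace{0.1cm}
The medium in eq(\ref{matter}) is in general nonlocal. We next show that a local medium is nearly as good, and is exactly optimal in a small cylinder.
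The function $1/s\Gamma(s)$ is positive-real. It behaves as $s$ at infinity and as $3m_1^2/s$ at zero.
Removing these two poles leaves a positive-real function,
\begin{equation}
Y_1(s)=\frac{1}{s\Gamma(s)}-s-\frac{3m_1^2}{s}.
\end{equation}
Let $u(r)$ vanish at $r=R$ and satisfy $0<u\le1$ and $-\Delta u\le3m_1^2$ for $r<R$, where $\Delta$ is the transverse Laplacian.
We fill the cylinder with a medium $J_z=\sigma E_z$, where
\begin{equation}
\label{sigma}
\sigma(r,s)=\frac{1}{u}\Big[(1-u)\,s+\frac{3m_1^2+\Delta u}{s}+Y_1(s)\Big].
\end{equation}
The three terms describe a dielectric, a London superconductor and an absorber, and each is passive.
Substitution shows that $A_z=B\,u(r)\,\Gamma(s)$ solves $(s^2-\Delta+s\sigma)A_z=B$.
The growth of $\sigma$ at the wall is harmless because $A_z\propto u$.
Hence $G=B^2V\bar u\,\Gamma$, where $\bar u$ is the average of $u$ over the cross section. The absorbed power corresponds to
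\begin{equation}
\Sigma=\frac\pi2\,m_1V\bar u\quad\mbox{for every }m_a>m_1 .
\end{equation}

For $m_1R\le2/\sqrt3$ we take $u=3m_1^2(R^2-r^2)/4$.
Then $\bar u=3m_1^2R^2/8$, and the optimum (\ref{opt}) is attained exactly.
For larger $R$ we take $u=1$ in a core $r<r_c$, and $u=\frac34m_1^2\big(R^2-r^2+2r_c^2\ln(r/R)\big)$ outside it.
The derivative is continuous at $r_c$.
With $\delta=1-r_c^2/R^2$, the continuity of $u$ and the average read
\begin{equation}
\frac{4}{3m_1^2R^2}=\delta+(1-\delta)\ln(1-\delta)=\sum_{k\ge2}\frac{\delta^k}{k(k-1)},\qquad
\bar u=\frac38m_1^2R^2\delta^2=\Big(\sum_{k\ge2}\frac{2\,\delta^{k-2}}{k(k-1)}\Big)^{-1}.
\end{equation}
As $m_1R$ grows, $\delta$ decreases and $\bar u$ increases to $1$.
The fraction of the optimum is $\delta^2$ below $m_1R=\sqrt{8/3}$ and $\bar u$ above it.
It is smallest at that point, where $\delta\simeq0.813$ and the fraction is $0.66$.

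\vspace{0.1cm}
Now we turn to a cylinder which radiates, as in Ref.~\cite{iwazaki}.
We remove the wall and take the cylinder infinitely long, so that $\Sigma$ and $V$ refer to a portion of length $l$.
The field is $B$ for $r<R$ and zero outside.
The superconductor carries current only along $z$, as an array of thin parallel wires does, and so it does not expel the static field.
We choose
\begin{equation}
\label{lambda}
J_z=-\frac{A_z}{\lambda(r)^2},\qquad\lambda(r)=\frac{r^2}{m_1R^2}.
\end{equation}
An axion of mass $m_a>m_1$ then converts at the radius $r_0=R\sqrt{m_1/m_a}$ where $1/\lambda=m_a$, and the photon escapes outward.
Such conversion at a level crossing is familiar in neutron star magnetospheres \cite{crossing}. Wire media as artificial plasmas are due to Refs.~\cite{pendry,plasma}, and a graded stack for broadband conversion appears in Refs.~\cite{stack,lasenby}.
The new point here is the profile (\ref{lambda}) and its performance.
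{\it Our third result is that, for any fixed $\eta>0$ and $m_1R\to\infty$, the radiated power is given by}
\begin{equation}
\label{rad}
\Sigma(m_a)=\frac\pi2\,m_1V\Big[1+O\big((m_1R)^{-1/2}\big)\Big]\quad\mbox{\it uniformly for all }m_a\ge(1+\eta)m_1 .
\end{equation}
The leading term is the largest that eq(\ref{ends}) allows.

\vspace{0.1cm}
To derive it, let $\phi(r)$ be the real solution of $(-\Delta+\lambda^{-2}-m_a^2)\phi=0$ which decays toward the axis.
We normalize it so that $\phi\simeq\sqrt{2/\pi m_ar}\,\cos(m_ar+\theta)$ at infinity.
Let $\psi$ be the outgoing solution, with $e^{i(m_ar+\theta)}$ in place of the cosine.
The Green function for the measure $r\,dr$ is $\frac{i\pi}{2}\phi(r_<)\psi(r_>)$.
For $r>R$ we thus have
\begin{equation}
A_z=\frac{i\pi}{2}\,j_0BF\,\psi(r),\qquad F=\int_0^R\phi\,r\,dr,\qquad|j_0|^2=2g^2\rho_a .
\end{equation}
The flux at infinity is $\frac12m_a^2|A_z|^2\,2\pi rl=\pi^2g^2\rho_aB^2m_aF^2l$.
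With $r=r_0e^\xi$ and $n^2=2m_1m_aR^2$, the equation and the flux become
\begin{equation}
\label{W}
\phi''+n^2p\,\phi=0,\quad p=\sinh2\xi,\qquad\Sigma=\frac\pi2m_1V\,W^2,\quad W=n\int_{-\infty}^{\xi_R}e^{2\xi}\phi\,d\xi,
\end{equation}
where $e^{2\xi_R}=m_a/m_1$ and primes denote $d/d\xi$.
We must show that $W\to1$. Note that $n\ge\sqrt2\,m_1R$.

Define the increasing function $\zeta(\xi)$ by $\zeta\zeta'^2=p$ and $\zeta(0)=0$, and put $X=n^{2/3}\zeta$.
We use Olver's theorem for a simple turning point \cite{olver}.
It gives an Airy approximation whose error is of order $1/n$ relative to the envelope, uniformly on the whole line, provided that his error-control integral is finite.
The tails of that integral are bounded by multiples of $\int|\zeta|^{-5/2}d\zeta$ and $\int|p|^{-1/2}d\xi$, which converge here.
Matching the normalization at infinity, we obtain
\begin{equation}
\label{airy}
\phi=\frac{\sqrt2\,\big(1+O(1/n)\big)}{n^{1/3}\,\zeta'^{1/2}}\big[{\rm Ai}(-X)+\epsilon\big],\qquad
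|\epsilon|\le\frac{C}{n}(1+|X|)^{-1/4},\qquad\Big|\frac{d\epsilon}{dX}\Big|\le\frac Cn(1+|X|)^{1/4},
\end{equation}
with $C$ independent of $n$ and $\xi$.
We split the integral $W$ at the fixed point $\xi_0=\frac12\ln(1+\eta)\le\xi_R$.

Below $\xi_0$, the error $\epsilon$ contributes at most a constant times $n^{-1/2}\int_{-\infty}^{\xi_0}e^{2\xi}|p|^{-1/4}d\xi=O(n^{-1/2})$.
The Airy function contributes, up to the factor $1+O(1/n)$,
\begin{equation}
\sqrt2\,n^{2/3}\int_{-\infty}^{\zeta(\xi_0)}k(\zeta)\,{\rm Ai}(-n^{2/3}\zeta)\,d\zeta,\qquad k\equiv e^{2\xi}\zeta'^{-3/2}.
\end{equation}
The primitive $\int_{-\infty}^X{\rm Ai}(-v)\,dv$ differs from the unit step function by $O\big((1+|X|)^{-3/4}\big)$.
The function $k$ is smooth and decays monotonically for large negative $\zeta$, so $\int|dk/d\zeta|\,|\zeta|^{-3/4}d\zeta$ is finite.
One integration by parts therefore gives $\sqrt2\,k(0)+O(n^{-1/2})$.
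Since $\zeta'(0)^3=p'(0)=2$, we have $\sqrt2\,k(0)=1$.

Above $\xi_0$, eq(\ref{W}) gives $e^{2\xi}\phi=-f\phi''/n^2$ with $f=2/(1-e^{-4\xi})$. This part of $W$ is
\begin{equation}
\label{edge}
-\frac1n\Big[f\phi'\Big]_{\xi_0}^{\xi_R}+\frac1n\int_{\xi_0}^{\xi_R}f'\phi'\,d\xi .
\end{equation}
In this range $f$ is bounded, $f'=O(e^{-4\xi})$, and eq(\ref{airy}) implies $\phi'=O(n^{1/2}p^{1/4})$.
Because $p(\xi_R)\le m_a/2m_1$, the expression (\ref{edge}) is $O\big(n^{-1/2}(m_a/m_1)^{1/4}\big)=O\big((m_1R)^{-1/2}\big)$.
Adding the two parts proves eq(\ref{rad}).

\vspace{0.1cm}
We now give numbers. As in Ref.~\cite{iwazaki}, we write $g=k_a\alpha/\pi f_a$ with $m_af_a=6\times10^{-3}{\rm GeV}^2$, where $k_a$ is of order one. Then
\begin{equation}
\label{unit}
S\simeq7.4\times10^{-28}\,{\rm W}\,k_a^2\Big(\frac{\Sigma}{1{\rm m}^2}\Big)\Big(\frac{B}{3{\rm T}}\Big)^2\Big(\frac{\rho_a}{0.3{\rm GeV/cm}^3}\Big),
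\end{equation}
and the leading term of eq(\ref{rad}) is
\begin{equation}
S\simeq7.7\times10^{-25}\,{\rm W}\,k_a^2\Big(\frac{m_1/2\pi}{10{\rm GHz}}\Big)\Big(\frac{R}{30{\rm cm}}\Big)^2\Big(\frac{l}{1{\rm m}}\Big)\Big(\frac{B}{10{\rm T}}\Big)^2\Big(\frac{\rho_a}{0.3{\rm GeV/cm}^3}\Big).
\end{equation}
For these values $m_1R\simeq63$ and $\Sigma\simeq93{\rm m}^2$.
A solid cylinder of the same size has $\Sigma\simeq2\pi Rl\simeq1.9{\rm m}^2$ \cite{dish,correction}.
The gain is $\pi m_1R/4\simeq49$, and at equal noise the observation time is shorter by a factor of about $2400$.
If all the flux is collected, with a system temperature $T_{sys}=0.5$K and a line width $\delta\nu=10$kHz, the ratio of signal to noise $(S/T_{sys})\sqrt{t/\delta\nu}$ is about $k_a^2$ after $t=10^6$s.
The boundary term at $\xi_R$ in eq(\ref{edge}) is the wave from the sharp edge of the field.
For $m_a\gg m_1$ it modulates the flux by about $\pm4/\sqrt{\pi m_1R}$, which is $\pm28\%$ in this example.

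\vspace{0.1cm}
Here we compare with the estimate of Ref.~\cite{iwazaki}, which corresponds to $\Sigma\simeq5\times10^9{\rm m}^2$.
That paper considers a small body in a uniform field of unlimited extent, for which eq(\ref{ends}) gives no restriction.
We can adapt Purcell's sum rule for scattering \cite{purcell} to this case.
Assume that the body leaves the static field undistorted, as a type 2 superconductor far above its lower critical field very nearly does.
It is then driven by a uniform electric field of amplitude $ga_0B$ along $z$.
For a drive $e^{st}$, let $e^{st}\vec E_s$ be the field produced by the body and let $e^{st}Y(s)=\int J_z\,d^3x$.
The work done by the drive is the work done on matter plus the energy of the produced field.
Hence $Y$ is positive-real, $\Sigma={\rm Re}\,Y(-im_a)$, and $Y\ge s\|\vec E_s\|^2$ for real $s$.

Let $\chi$ be any function which equals $z$ on the body and decays at infinity, and put $\gamma=\|\vec\partial\chi\|^2$.
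Amp\`ere's law gives $Y=-s\langle\vec E_s,\vec\partial\chi\rangle$, so $Y^2\le s^2\gamma\|\vec E_s\|^2\le s\gamma Y$.
Thus $Y/s\le\gamma$. Representing $Y/s$ as in eq(\ref{rep}) and letting $s\to0$, we find
\begin{equation}
\int_0^\infty\frac{\Sigma(\omega)}{\omega^2}\,d\omega\le\frac\pi2\,\gamma .
\end{equation}
For a body inside a ball of radius $d$, we take $\chi=z\min\{1,d^3/|\vec x|^3\}$, which gives $\gamma=4\pi d^3$.
The sample of Ref.~\cite{iwazaki} has $d\simeq5.1$cm.
Whatever it is made of, the area it can maintain from $1$GHz to $24$GHz is below $0.06{\rm m}^2$.
At $3$T and $k_a=1$ this is about $4\times10^{-29}$W, eleven orders of magnitude below the original estimate.

\vspace{0.1cm}
Our results apply to resonant cavities as well.
A mode of frequency $m_a$ and form factor $C_f$ has the weight $C_f\|\vec B\|^2$ in $\mu$. Therefore eq(\ref{main}) gives
\begin{equation}
C_f\le\inf_{s>0}\frac{(m_a^2+s^2)\,G_0(s)}{\|\vec B\|^2}.
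\end{equation}
In the cylinder this implies $C_f\le m_a^2R^2/8$ for any loading by posts, dielectrics or circuits.
As a check, the empty TM$_{010}$ mode has $m_aR=2.405$ and $C_f=0.692$, against the bound $0.723$.

\vspace{0.1cm}
Some limitations should be stated.
First, eq(\ref{passive}) does not require that signals inside matter travel slower than light, and the medium (\ref{matter}) need not respect this.
The sufficiency of eq(\ref{main}) is a statement about the class of detectors to which the earlier sum rule applies.
For local media we have attained eq(\ref{opt}) exactly when $m_1R\le2/\sqrt3$, and asymptotically when $m_1R\to\infty$.
Between these ranges we have not determined whether the remaining gap, at most $34\%$, can be closed.

Secondly, eq(\ref{sigma}) and eq(\ref{lambda}) describe continuous media, and the latter has a tail beyond $r=R$.
A real wire array has finite spacing, length and loss, and it will follow eq(\ref{lambda}) only over a finite range of radii.
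This limits the band from above, as does the condition that the axion be uniform, roughly $m_aR\ll10^3$.
We have not calculated these corrections or designed the collecting optics.

Finally, our bounds concern signal power in a static field.
Active elements and oscillating background fields lie outside the assumptions.
So do materials with permeability greater than one, whose magnetization currents violate eq(\ref{passive}).
The noise of the readout is a separate question.

\vspace{0.1cm}
In summary, the inequalities (\ref{main}) describe exactly which axion spectra a passive detector can have.
They give the optimal untuned power for any magnet and any band, and the closed form (\ref{opt}) for a cylinder.
A solid superconductor emits in proportion to its surface.
A superconductor with $\lambda\propto r^2$ emits in proportion to its volume, and when it is large compared with the wavelength it reaches the optimum with a flux independent of the QCD axion mass.

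\end{document}
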